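\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dgMan}{\mathsf{dgMan}}
\newcommand{\DMfd}{\mathsf{DMfd}}
\newcommand{\dSt}{\mathsf{dSt}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

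\title{Overdetermined Elliptic Moduli Problems as Derived Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pardon and Steffens have shown that the solutions of a determined elliptic equation on a closed manifold form a quasi-smooth derived $C^\infty$-scheme, and Pardon expects representability to persist for elliptic deformation complexes of any length. We prove this, and we allow gauge groups containing diffeomorphisms. We then remove the choice of a complex from the hypotheses. Every formally integrable system of partial differential equations on a closed manifold has a canonical derived stack of solutions. If the system is elliptic modulo a gauge group, the quotient is a derived Artin stack, with charts given by finite dimensional dg-manifolds built on Spencer cohomology. This applies to holomorphic maps, holomorphic bundles, complex structures and Einstein metrics in arbitrary dimension.
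\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Derived manifolds were invented to describe spaces of solutions of differential equations. For determined elliptic equations they are known to do so, and the derived manifolds which appear are locally the zero loci of sections of vector bundles. Many equations of geometry are overdetermined, however. They satisfy identities, the identities satisfy further identities, and their deformation complexes have more than two terms. Their moduli spaces should be derived manifolds of higher amplitude. Carchedi \cite{Car} proved that derived manifolds of every amplitude are modeled by differential graded manifolds. In this paper, we use his theorem to show that overdetermined elliptic moduli problems are representable, and that a formally integrable equation determines its derived structure without further choices.

\section*{Organization and main results}

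Section \ref{sec:history} describes the problem and the earlier work on it. Part \ref{part:background} collects the results that we quote: derived stacks in Section \ref{sec:stacks}, and elliptic complexes and formal integrability in Section \ref{sec:linear}.

Part \ref{part:new} contains the new results. In Section \ref{sec:dgspaces} we attach a derived stack $\bR\F$ to an infinite dimensional dg-manifold $\F$. In Section \ref{sec:field} we take for $\F$ a \emph{field theory}, that is, a space of sections of a graded bundle, with a cohomological vector field given by nonlinear differential operators. Then $\bR\F$ is an iterated derived zero locus (Proposition \ref{prop:tower}), and when there is one iteration it is the stack studied in \cite{Par,Ste}. Our first result treats any number of iterations.

\begin{theorem*}[Theorem \ref{thm:rep}]
Let $\F$ be a field theory on a closed manifold with gauge group $G$, whose deformation complex is elliptic at every solution. Then $[\bR\F/\bR G]$ is a derived Artin stack. If $G$ is trivial, it is a derived $C^\infty$-scheme locally of finite presentation.
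\end{theorem*}

In Section \ref{sec:pde} we start instead from a formally integrable system $\cR$ of partial differential equations, with no resolution given. We define a derived stack $\Sol(\cR)$ which depends only on the infinite prolongation of $\cR$ and its Cartan connection. The main result of the paper is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\cR$ be a formally integrable system on a closed $n$-manifold, elliptic modulo a gauge group $G$. Then
$$\cM=[\Sol(\cR)/\bR G]$$
is a derived Artin stack. Let $\sigma$ be a solution, and let $H^{-1},\ldots,H^n$ be the cohomology of its Spencer complex, augmented by the infinitesimal gauge action. Then $H^\bullet$ is the cohomology of the tangent complex of $\cM$ at $\sigma$, and $\cM$ has a chart at $\sigma$ which is a dg-manifold modeled on $H^0\oplus H^1[-1]\oplus\cdots\oplus H^n[-n]$.
\end{theorem*}

Ellipticity here is a condition on the principal symbol alone (Definition \ref{def:ell}). Section \ref{sec:ex} gives examples.

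\section*{Conventions and notation}

\begin{itemize}
\item Manifolds are Hausdorff and second countable. Throughout, $M$ is a closed manifold of dimension $n$, and $\Gamma(E)$ is the space of smooth sections of $E\to M$ with the $C^\infty$-topology.
\item Gradings are cohomological. As in \cite{Car}, a graded manifold $S$ is finite dimensional and its algebra of functions $\cO(S)$ lies in non-positive degrees. Its core is $|S|$. The coordinate on $\R[-i]$ has degree $-i$.
\item A \emph{smooth family} in a Fr\'echet space is a smooth map to it from a manifold. A map between open subsets of Fr\'echet spaces is \emph{smooth} if it preserves smooth families. A subset of a Fr\'echet space is open if its preimage under every smooth curve is open \cite[Theorem 4.11]{KM}, so smooth maps are continuous.
\end{itemize}

\section{Elliptic equations and derived geometry}\label{sec:history}

\subsection{Determined equations}
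Derived manifolds were introduced by Spivak \cite{Spi} and characterized by a universal property by Carchedi and Steffens \cite{CS}. To recognize a space of solutions as a derived manifold, one writes down the functor of families of solutions parametrized by derived manifolds, and proves that it is representable. Representability is a local property. Thus the local models glue, with all higher coherences, without any comparison of charts.

Steffens \cite{Ste} carried this out for families of determined elliptic equations on closed manifolds. Pardon \cite{Par} independently outlined a proof for pseudo-holomorphic curves. Both enlarge the equation until it is transverse, so that its solutions form a manifold, and recover the original problem as the zero locus of a map to a finite dimensional vector space. This can only produce quasi-smooth objects. Pardon writes that he expects the theorem to hold for elliptic deformation complexes of arbitrary length, and that extending his arguments would be nontrivial \cite[Section 1]{Par}. Steffens observes that a presentation of an equation contains more information than its derived solution space should need, and proposes an intrinsic theory of equations as objects over the de Rham stack of $M$ \cite[Section 1]{Ste}. Theorem \ref{thm:rep} confirms Pardon's expectation. Theorem \ref{thm:main} is an intrinsic representability theorem for formally integrable equations.

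\subsection{Overdetermined equations}
Several ingredients of our proof are classical. Finite dimensional reduction in the presence of an integrability identity goes back to Kuranishi \cite{Kur}. Slices for diffeomorphism groups are due to Ebin \cite{Ebi}, and Koiso \cite{Koi} applied them to Einstein metrics. The formal neighborhood of a solution is described by an elliptic $L_\infty$-algebra \cite{CG}. Convergent versions of homotopy transfer appear in \cite{Fuk} and, for finite dimensional dg-manifolds, in \cite{BLX}. The coordinates of Proposition \ref{prop:chart} combine Kuranishi's map with the familiar elimination of contractible pairs. The regularity argument of Lemma \ref{lem:ift} is modeled on that of Ebin and Marsden \cite{EM}.

The formal theory of overdetermined systems is due to Spencer, Quillen, Goldschmidt and others \cite{Spe,Qui,Gol}. Quillen proved that the second Spencer complex of an elliptic linear system is elliptic. We need a weighted version for the first Spencer complex, because it has an evident nonlinear extension. That extension is a truncation of the AKSZ construction \cite{AKSZ} with target the infinite prolongation, which is the ``parent formulation'' of Barnich and Grigoriev \cite{BG}. Derived spaces of solutions are studied in algebraic settings in \cite{BD,KSY}.

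Our contribution is to pass from these local and formal descriptions to the representability of a global functor on derived manifolds. Instead of making the equation transverse, we show that a slice in the whole dg-manifold of fields is locally fibered, with finite dimensional fibers, over a space whose derived stack is a point.

\part{Background}\label{part:background}

\section{Dg-manifolds and derived stacks}\label{sec:stacks}

Let $\dgMan$ be the category of dg-manifolds and $\DMfd$ the $\infty$-category of derived manifolds.

\begin{theorem}[\cite{BLX,Car}]\label{thm:car}
The category $\dgMan$ is a category of fibrant objects. Its fibrations are the submersions of graded manifolds, and its weak equivalences are the maps inducing quasi-isomorphisms on functions. There is a functor $L:\dgMan\to\DMfd$ exhibiting $\DMfd$ as its localization. This functor preserves finite products and pullbacks along fibrations, and the underlying space of $LS$ is the classical locus of $S$.
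\end{theorem}

We usually omit $L$ from the notation. For a presheaf of spaces $F$ on $\dgMan$, the calculus of fractions \cite[Section 7.2]{Cis} computes its left Kan extension:
\begin{equation}\label{eq:fractions}
(L_!F)(S)\simeq\colim_{S'\to S}F(S').
\end{equation}
The colimit is over the opposite of the category of trivial fibrations with target $S$.

Let $\dSt$ be the $\infty$-topos of sheaves on $\DMfd$ for open covers. We call its objects \emph{derived stacks}. A \emph{derived $C^\infty$-scheme} will mean a derived stack with an open cover by derived manifolds, so it is locally of finite presentation. A map of derived $C^\infty$-schemes is a \emph{submersion} if, locally on the source, it is an open embedding followed by a projection $S\times\R^d\to S$. A map of derived stacks is a submersion if each of its base changes to a derived manifold is a submersion of derived $C^\infty$-schemes. This can be checked after base change along an effective epimorphism.

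\begin{definition}
A \textbf{derived Artin stack} is a derived stack $\cM$ which admits a jointly surjective family of submersions $Y\to\cM$ from derived manifolds. These are called \textbf{charts}. The tangent complex of $\cM$ at the image of $y\in Y$ is the cone of $T_y(Y/\cM)\to T_yY$.
\end{definition}

\section{Elliptic complexes and formal integrability}\label{sec:linear}

\subsection{Weighted elliptic complexes}
We allow operators of mixed order, following Douglis and Nirenberg \cite{DN}.

\begin{definition}
A \textbf{weighted bundle} is a vector bundle $E=\bigoplus E_a$ on $M$ with an integer $w_a$ attached to each summand. A differential or classical pseudodifferential operator from $E$ to a weighted bundle $F=\bigoplus F_b$ is \textbf{admissible} if its entry $E_a\to F_b$ has order at most $w_a-w_b$. Its \textbf{weighted symbol} is the matrix of symbols in these orders. A nonlinear differential operator is admissible if its $F_b$-component depends only on derivatives of order at most $w_a-w_b$ of the $E_a$-component, for all $a$ and $b$.

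A complex of admissible linear differential operators is \textbf{elliptic} if its weighted symbol complex is exact at every nonzero real covector.
\end{definition}

Put $L^2_s(E)=\bigoplus L^2_{s+w_a}(E_a)$. We always choose $s$ so that $s+w>n/2$ for each weight $w$ under consideration. Then admissible operators, linear or not, extend to smooth maps between open subsets of these Sobolev spaces.

\begin{proposition}\label{prop:hodge}
For an elliptic complex $(\Gamma(E^\bullet),d)$ there is an admissible pseudodifferential operator $h$ of degree $-1$ and a decomposition
$$\Gamma(E^i)=H^i\oplus B^i\oplus C^i,\qquad B=\operatorname{im}d,\quad C=\operatorname{im}h.$$
The projections onto $B$ and $C$ are $\pi_B=dh$ and $\pi_C=hd$. The space $H$ is finite dimensional, $d$ vanishes on $H\oplus B$, and $h$ vanishes on $H\oplus C$.
\end{proposition}

\begin{proof}
Conjugate by $(1+\nabla^*\nabla)^{w_a/2}$ on each summand. This gives an elliptic complex of pseudodifferential operators of order $0$. Its Laplacian is elliptic and self-adjoint of order $0$, so it has a Green operator $\mathsf G$ of order $0$. Take $h=d^*\mathsf G$ and conjugate back.
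\end{proof}

\subsection{Formally integrable systems}
Let $E\to M$ be a fiber bundle, with vertical tangent bundle $VE$. Write $T^*$ for $T^*M$.

\begin{definition}
A \textbf{formally integrable system} $\cR$ of order $k_0\ge1$ is a sequence of submanifolds $R_k\subseteq J^kE$, with $R_0=E$, such that
\begin{itemize}
\item[i)] each projection $R_{k+1}\to R_k$ is a surjective submersion;
\item[ii)] $R_{k+1}\subseteq J^1R_k\cap J^{k+1}E$, with equality for $k\ge k_0$.
\end{itemize}
A \textbf{solution} is a section $\sigma$ of $E$ with $j^{k_0}\sigma$ in $R_{k_0}$. Then $j^k\sigma$ lies in $R_k$ for every $k$.
\end{definition}

This is Goldschmidt's notion \cite{Gol}, together with regularity in the orders below $k_0$. The latter can always be arranged by rewriting the system as a first order system for sections of $R_{k_0}$.

By ii), a function $f$ on $R_k$ has a total differential $d_hf$, a horizontal $1$-form on $R_{k+1}$, and $d_h^2=0$. This is the Cartan connection. The \emph{symbols} are $g_0=VE$ and
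$$g_k=\ker(VR_k\to VR_{k-1})\subseteq\Sym^kT^*\otimes VE.$$
Again by ii), we have $g_{k+1}\subseteq (T^*\otimes g_k)\cap(\Sym^{k+1}T^*\otimes VE)$, with equality for $k\ge k_0$. Hence the polynomial de Rham differential $\delta$ restricts to complexes
\begin{equation}\label{eq:delta}
0\to g_k\to T^*\otimes g_{k-1}\to\cdots\to\Lambda^nT^*\otimes g_{k-n}\to0.
\end{equation}

\begin{theorem}[The $\delta$-Poincar\'e lemma \cite{Swe,Spe}]\label{thm:delta}
There is an integer $k_1\ge k_0+n$, depending only on $n$, $k_0$ and the fiber dimension of $E$, such that \eqref{eq:delta} is exact at every point of $R_k$ for all $k>k_1$.
\end{theorem}

Given a solution $\sigma$, put $V=\sigma^*VE$ and $V_k=(j^k\sigma)^*VR_k\subseteq J^kV$. The \emph{Spencer operator} $D:\Omega^i(J^lV)\to\Omega^{i+1}(J^{l-1}V)$ is determined by $D(\omega\otimes j^lv)=d\omega\otimes j^{l-1}v$. It restricts to the \emph{Spencer complex}
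\begin{equation}\label{eq:spencer}
\Gamma(V_k)\to\Omega^1(V_{k-1})\to\cdots\to\Omega^n(V_{k-n}).
\end{equation}
On $\Omega^i(g_l)$ it equals $-\delta$.

\part{New Results}\label{part:new}

\section{Differential graded spaces}\label{sec:dgspaces}

\subsection{Definitions}
A \emph{graded space} is a presheaf of sets on graded manifolds. For a Fr\'echet space $W$ put
$$\cO(S,W)=\cO(S)\otimes_{C^\infty(|S|)}C^\infty(|S|,W),$$
and let $W[-i]$ be the graded space $S\mapsto\cO(S,W)^{-i}$. An open subset of $W$, or a space of sections of a fiber bundle, is regarded as the graded space whose $S$-points are the smooth families over $|S|$.

Let $\GG$ be the additive group $\R[-1]$, with coordinate $\varepsilon$. An action of $\GG$ on a graded manifold is the same as a cohomological vector field $Q$, through the formula $f\mapsto f+\varepsilon Qf$.

\begin{definition}
A \textbf{dg-space} is a graded space $\F$ with an action of $\GG$. It determines the presheaf of equivariant maps $S\to\F$ on $\dgMan$. Its \textbf{derived stack} is
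$$\bR\F=\colim_{S\to\F}LS\ \in\dSt.$$
An equivariant map $*\to\F$ is called a \textbf{solution}. A map of dg-spaces is a \textbf{finite fibration} if each of its base changes to a dg-manifold is a fibration of dg-manifolds.
\end{definition}

Thus $\bR$ is $L_!$ followed by sheafification, and it makes sense for any presheaf of spaces on $\dgMan$. By \eqref{eq:fractions}, an $S$-point of $\bR\F$ is locally a strict family parametrized by a resolution of $S$. For a dg-manifold $Y$ we have $\bR Y=LY$.

Let $W=W^1[-1]\times\cdots\times W^N[-N]$, where the $W^i$ are Fr\'echet spaces. Define $K(W)$ to be the mapping space from $\GG$ to $W$, with $\GG$ acting by translation. As a graded space,
$$K(W)=\prod_i W^i[-i]\times W^i[1-i].$$
Equivariant maps $\F\to K(W)$ correspond to maps of graded spaces $u:\F\to W$, and the map corresponding to $u$ is $(u,Qu)$.

\subsection{Properties of the derived stack}

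\begin{proposition}\label{prop:R}
\begin{enumerate}
\item The functor $\bR$ preserves finite products.
\item It preserves every pullback square in which one leg is a finite fibration.
\item $\bR K(W)\simeq*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Products preserve colimits in each variable, both in presheaves and in $\dSt$, and $L$ preserves finite products.

(2) Let $F'\to F$ be the map of presheaves underlying a finite fibration. Write $F=\colim S_\alpha$ over its category of elements, and put $S'_\alpha=S_\alpha\times_FF'$. Then $F'=\colim S_\alpha'$. By Theorem \ref{thm:car}, the natural transformation $LS'_\alpha\to LS_\alpha$ is Cartesian. Descent in $\dSt$ \cite[Theorem 6.1.3.9]{HTT} gives
$$LS'_\alpha\simeq LS_\alpha\times_{\bR F}\bR F'.$$
This proves the claim for pullback along a map from a dg-manifold. The general case follows by universality of colimits.

(3) By (1) we may assume $W=W^i[-i]$ with $i\ge1$. The presheaf of $K(W)$ is then
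$$\cO(-,W^i)^{-i}=\cO^{-i}\otimes_{\cO^0}\cO(-,W^i)^0.$$
This is also the derived tensor product, because $\cO(S)^{-i}$ is the module of sections of a vector bundle on $|S|$, and so is projective. Since $\bR$ preserves colimits and finite products, it induces a symmetric monoidal, colimit preserving functor on connective $\mathbb Z$-module objects, compatible with passing to underlying objects. Hence
$$\bR K(W)\simeq\bR(\cO^{-i})\otimes_{\bR(\cO^0)}\bR\big(\cO(-,W^i)^0\big).$$
The presheaf $\cO^{-i}$ is represented by $K(\R[-i])$. This dg-manifold has coordinates $u$ and $v$ with $Qu=v$, so it is weakly equivalent to a point. The first tensor factor therefore vanishes.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that $\F$ maps to a Fr\'echet space or to a space of sections, and let $U$ be open in the target. Then $\F|_U\to\F$ is a finite fibration. The base change of $\bR(\F|_U)\to\bR\F$ along a map $S\to\F$ is the open part of $LS$ whose points map into $U$. The maps $LS\to\bR\F$ are jointly surjective, and each point of $LS$ gives a solution. It follows that $\bR(\F|_U)$ is an open substack which depends only on the set of solutions over $U$. A family of such substacks covers $\bR\F$ as soon as it contains every solution.
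\end{remark}

We next check that $\bR$ has the expected effect on spaces of sections. Let $E$ be a vector bundle on $M$ and $j\ge0$. For a dg-manifold $S$, the complex $\cO(S,\Gamma(E))$ consists of the sections of $E$ over $S\times M$. It is a natural summand of a finite sum of copies of $\cO(S\times M)$, so it is invariant under weak equivalences. Applying Dold--Kan to $\tau_{\le0}(\cO(S,\Gamma(E))[-j])$ gives the derived stack $\Sec(M,E[-j])$ of sections of $E[-j]$.

\begin{lemma}\label{lem:sec}
Put $Z=\Gamma(E)[-j]$, with the trivial action, and $K=K(\Gamma(E)[-j-1])$. Then $\bR Z\simeq\Sec(M,E[-j])$. For every map of dg-spaces $\F\to Z$,
$$\bR(\F\times_ZK)\simeq\bR\F\times_{\Sec(M,E[-j])}\{0\},$$
where $K\to Z$ is the projection $(u,Qu)\mapsto Qu$.
\end{lemma}

\begin{proof}
Write $P^i$ for the presheaf $\cO(-,\Gamma(E))^{-i}$. The presheaf of $Z$ consists of the cycles in $P^j$, and that of $K$ is $P^{j+1}$. Consider the connective complexes
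$$T=(\cdots\to P^{j+2}\to P^{j+1}\to Z),\qquad\widetilde K=(\cdots\to P^{j+2}\to P^{j+1}).$$
Then $T=L^*\Sec(M,E[-j])$, and $\widetilde K$ is the homotopy fiber of $Z\to T$.

By Dold--Kan, $T$ is the realization of a simplicial presheaf, each term of which is a product of $Z$ with finitely many $P^i$, $i>j$. By Proposition \ref{prop:R}, $\bR Z\to\bR T$ is an equivalence. As $L$ is a localization, $\bR T\simeq\Sec(M,E[-j])$.

Similarly, $\F\times_Z\widetilde K$ is the realization of a simplicial presheaf whose terms are products of $\F\times_ZK$ with finitely many $P^i$, $i>j+1$. So
$$\bR(\F\times_ZK)\simeq\bR(\F\times_Z\widetilde K)\simeq\bR(\F\times_T\{0\}),$$
where the last fiber product is a homotopy fiber. Since $T$ inverts weak equivalences, \eqref{eq:fractions} and universality of colimits show that $L_!$ preserves this homotopy fiber. Sheafification preserves it as well.
\end{proof}

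\section{Elliptic field theories}\label{sec:field}

\subsection{Field theories and gauge groups}

\begin{definition}\label{def:local}
Let $E^0,\ldots,E^N$ be weighted bundles, and let $U$ be an open neighborhood of $0$ in $\Gamma(E^0)$. A \textbf{local model} is a dg-space with underlying graded space
$$U\times\Gamma(E^1)[-1]\times\cdots\times\Gamma(E^N)[-N],$$
whose action $\varphi\mapsto\varphi+\varepsilon Q(\varphi)$ has the following form. The component $Q_0$ is zero, $Q_1(\varphi_0)$ is an admissible nonlinear differential operator, and for $i\ge1$
$$Q_{i+1}(\varphi)=\lambda_i(\varphi_0)\varphi_i+q_i(\varphi_0,\ldots,\varphi_{i-1}).$$
Here $\lambda_i(\varphi_0)$ is an admissible linear differential operator, and $q_i$ is a polynomial in derivatives of $\varphi_1,\ldots,\varphi_{i-1}$. The coefficients of both are smooth functions of a finite jet of $\varphi_0$.

A \textbf{field theory} is a dg-space $\F$ over $\Gamma(E)$, for a fiber bundle $E\to M$, with the following property. Each section of $E$ has a fiberwise tubular neighborhood, identifying it with the zero section of a bundle $E^0$, such that $\F$ is a local model over some neighborhood $U$ of that section.
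\end{definition}

The solutions in a local model are the zeros of $Q_1$. The higher components of $Q$ encode the identities satisfied by this equation. No bound is imposed on the order of $q_i$.

\begin{proposition}\label{prop:tower}
Let $\F$ be a local model, and let $\F_{\le i}$ be its quotient obtained by forgetting $\varphi_{i+1},\ldots,\varphi_N$. Then $\bR\F_{\le0}$ is the open substack of $\Sec(M,E^0)$ defined by $U$. For $i\ge1$, the stack $\bR\F_{\le i}$ is the derived zero locus of
$$Q_i:\bR\F_{\le i-1}\to\Sec(M,E^i[1-i]).$$
\end{proposition}

\begin{proof}
The identity $Q^2=0$ says that $Q_i:\F_{\le i-1}\to\Gamma(E^i)[1-i]$ is equivariant, and $\F_{\le i}$ is the pullback of $K(\Gamma(E^i)[-i])$ along this map. Apply Lemma \ref{lem:sec} and Remark \ref{rem:open}.
\end{proof}

For $N=1$ this is the solution stack of \cite{Par,Ste}. For any $N$, the maps from an ordinary manifold to $\bR\F$ are the smooth families of solutions, since $\Sec(M,E^i[1-i])$ is contractible on manifolds when $i\ge2$.

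Now let $\cG\rightrightarrows M$ be a Hausdorff Lie groupoid with Lie algebroid $A$. Its group of bisections $G$ is an open subset of the space of sections of the source map. A fiberwise tubular neighborhood of the units gives a parametrization $\gamma\mapsto\exp\gamma$ of a neighborhood of $1\in G$ by small sections of $A$. For the pair groupoid, $G=\mathrm{Diff}(M)$. For a bundle of Lie groups, $G$ is the group of its sections.

\begin{definition}\label{def:gauge}
Let $G$ act on the right on the dg-space $\F$, covering an action on $\Gamma(E)$. We call $G$ a \textbf{gauge group} if at each solution $\sigma$ we are given a local model centered at $\sigma$ and weights on $A$, subject to the following condition. For every smooth family $\psi_m$ in $U$, the map $\gamma\mapsto\psi_m\cdot\exp\gamma$ is, near $\gamma=0$, a smooth family of admissible nonlinear differential operators.

Let $a_\psi:\Gamma(A)\to\Gamma(E^0)$ be the linearization of $\gamma\mapsto\psi\cdot\exp\gamma$ at $\gamma=0$. The \textbf{deformation complex} at $\sigma$ is
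\begin{equation}\label{eq:def}
\Gamma(A)\xrightarrow{a_0}\Gamma(E^0)\xrightarrow{Q_1'(0)}\Gamma(E^1)\xrightarrow{\lambda_1(0)}\cdots\longrightarrow\Gamma(E^N),
\end{equation}
with $\Gamma(A)$ in degree $-1$. We write $d$ for its differential.
\end{definition}

It is a complex because $G$ preserves solutions and $Q^2=0$. The condition on $G$ concerns only the dependence on $\gamma$, for smooth $\psi$. This is why it holds for pullback by diffeomorphisms, although that action is not differentiable on Sobolev completions of the space of fields. By Proposition \ref{prop:R}, $\bR G$ is a group object acting on $\bR\F$.

\subsection{An inverse function theorem}

\begin{lemma}\label{lem:ift}
Let $X$ be a manifold, and let $E$ and $F$ be weighted bundles. Suppose that
$$\Phi(p,x)=\mathsf Ax+\mathsf B\,P(p,x)\in\Gamma(F)$$
is defined near $(p_0,0)\in X\times\Gamma(E)$, where $\mathsf A$ and $\mathsf B$ are admissible pseudodifferential operators and $P$ is a smooth family of admissible nonlinear differential operators. If $\partial_x\Phi(p_0,0):L^2_s(E)\to L^2_s(F)$ is invertible, then $(p,x)\mapsto(p,\Phi(p,x))$ maps an open neighborhood of $(p_0,0)$ bijectively onto an open subset of $X\times\Gamma(F)$, with smooth inverse.
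\end{lemma}

\begin{proof}
The Banach inverse function theorem gives a diffeomorphism $\Omega\to\Omega'$ between open subsets of $X\times L^2_s(E)$ and $X\times L^2_s(F)$. It suffices to show that if $(p_m,y_m)\in\Omega'$ is a smooth family of smooth sections, then so is its preimage $(p_m,x_m)\in\Omega$.

Choose vector fields $X_1,\ldots,X_r$ spanning every tangent space of $M$, and connections on the summands of all the bundles involved. For $\tau\in\R^r$ let
$$T_\tau=e^{\tau_1\nabla_{X_1}}\cdots e^{\tau_r\nabla_{X_r}}$$
be pullback along the composite of the lifted flows. We use three facts.
\begin{itemize}
\item[a)] The map $(\tau,x)\mapsto T_\tau x$ is continuous on $\R^r\times L^2_s$.
\item[b)] A family $x_m$ in $L^2_s$ is a smooth family of smooth sections if and only if $(\tau,m)\mapsto T_\tau x_m\in L^2_s$ is smooth near $\tau=0$. For the ``if'' direction, evaluate at a point of $M$, and note that the image of that point under the flows is a submersive function of $\tau$ at $\tau=0$.
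\item[c)] The map $\Phi_\tau(p,x)=T_\tau\Phi(p,T_\tau^{-1}x)$ is smooth in $(\tau,p,x)$ on the Sobolev completions. Indeed, the conjugates of $\mathsf A$ and $\mathsf B$ are smooth families of admissible pseudodifferential operators, and hence are smooth in operator norm. The conjugates of $P$ form a smooth family of admissible differential operators.
\end{itemize}
Now consider the identity
$$\Phi_\tau(p_m,T_\tau x_m)=T_\tau y_m.$$
Its right side is smooth in $(\tau,m)$ by b). By a), $T_\tau x_m$ is a continuous solution of this equation, and at $\tau=0$ the derivative of $\Phi_\tau$ in $x$ is invertible. By c) and the implicit function theorem, $T_\tau x_m$ is smooth near $\tau=0$. We conclude by b).
\end{proof}

\subsection{Finite dimensional charts}
Fix a solution $\sigma$ at which \eqref{eq:def} is elliptic, and work in the local model centered at $\sigma$. Apply Proposition \ref{prop:hodge} to \eqref{eq:def}. Put
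$$\mathbb H=\prod_{i\ge0}H^i[-i],\qquad\mathbb B=\prod_{i\ge1}B^i[-i],\qquad\Sigma=U\cap(H^0\oplus C^0).$$
Thus $\Sigma$ is the slice $\{h\varphi_0=0\}$. The projection $\pi_B$ in positive degrees defines an equivariant map
$$\kappa=(\pi_B,\pi_BQ):\F|_U\to K(\mathbb B).$$

\begin{proposition}\label{prop:chart}
After shrinking $U$, the map $\kappa:\F|_\Sigma\to K(\mathbb B)$ is a finite fibration. Its fiber $Y_\sigma$ over $0$ is a dg-manifold whose underlying graded manifold is an open neighborhood of $0$ in $\mathbb H$. The vector field of $Y_\sigma$ has no constant or linear term at $0$, and
$$Y_\sigma\xrightarrow{\ \sim\ }\bR(\F|_\Sigma).$$
\end{proposition}

\begin{proof}
Define a map of graded spaces by
$$\Psi(\varphi)_i=(1-hd)\varphi_i+hQ_{i+1}(\varphi),\qquad 0\le i\le N.$$
We claim that, after shrinking $U$, it is an isomorphism onto $U'\times\prod_{i\ge1}\Gamma(E^i)[-i]$ for an open subset $U'$ of $\Gamma(E^0)$.

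The component $\Psi_0$ depends only on $\varphi_0$. It fixes $0$, and its derivative there is the identity. By Lemma \ref{lem:ift}, it maps a neighborhood of $0$ onto an open set, with smooth inverse.

For $i\ge1$ we have
$$\Psi(\varphi)_i=\mathsf A_i(\varphi_0)\varphi_i+hq_i(\varphi_0,\ldots,\varphi_{i-1}),\qquad\mathsf A_i(\varphi_0)=1+h(\lambda_i(\varphi_0)-d).$$
The operator $\mathsf A_i(\varphi_0)$ on $L^2_s$ depends continuously on $\varphi_0\in U$, and $\mathsf A_i(0)=1$. Shrink $U$ so that it is always invertible. Given a smooth family $\varphi_0(m)$, apply Lemma \ref{lem:ift} to $(m,x)\mapsto\mathsf A_i(\varphi_0(m))x$. Together with linearity, this shows that $\mathsf A_i(\varphi_0(m))^{-1}$ preserves smooth families of smooth sections. Hence $\mathsf A_i(\varphi_0)$ is invertible on $\cO(S,\Gamma(E^i))^{-i}$ for every $\varphi_0:|S|\to U$. We can therefore solve $\Psi(\varphi)=\psi$ uniquely for $\varphi_0,\varphi_1,\ldots,\varphi_N$ in turn. This proves the claim.

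We now read off the components of $\Psi$:
$$\pi_H\Psi(\varphi)=\pi_H\varphi,\qquad\pi_B\Psi(\varphi)=\pi_B\varphi,\qquad d\,\pi_C\Psi(\varphi)=\pi_BQ(\varphi).$$
Since $d:C^i\to B^{i+1}$ is an isomorphism, the claim says that
$$(\pi_{B^0},\pi_H,\kappa):\F|_U\to B^0\times\mathbb H\times K(\mathbb B)$$
is an open embedding of graded spaces. Setting the first coordinate to zero gives an open embedding of $\F|_\Sigma$ into $\mathbb H\times K(\mathbb B)$.

Let $S\to K(\mathbb B)$ be a map from a dg-manifold. The pullback of $\F|_\Sigma$ is an open graded submanifold of $S\times\mathbb H$, and it carries an action of $\GG$ compatible with that on $S$. So it is a dg-manifold, and it maps to $S$ by a fibration. Hence $\kappa$ is a finite fibration. By parts (2) and (3) of Proposition \ref{prop:R},
$$Y_\sigma\simeq\bR(\F|_\Sigma)\times_{\bR K(\mathbb B)}*\simeq\bR(\F|_\Sigma).$$
Finally, in the coordinates $\pi_H$ the vector field of $Y_\sigma$ is $\pi_HQ$. It vanishes at $0$, and its linear part is $\pi_Hd=0$.
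\end{proof}

\subsection{Slices}

\begin{lemma}\label{lem:slice}
After shrinking $U$ again, the following holds. For every smooth family $(\psi_m)_{m\in X}$ in $\Gamma(E)$, the sheaf
$$\widetilde X=\{(m,g)\in X\times G\mid\psi_m\cdot g\in\Sigma\}$$
is a manifold, and $\widetilde X\to X$ is a submersion of relative dimension $\dim H^{-1}$.
\end{lemma}

\begin{proof}
The operator $\pi_H+ha_\psi$ on $L^2_s(A)$ is the identity for $\psi=0$, and it depends continuously on $\psi$ along smooth curves. So it is invertible for $\psi$ in an open neighborhood of $0$. Shrink $U$ into this neighborhood.

Let $(m_0,g_0)\in\widetilde X$. Replacing $\psi_m$ by $\psi_m\cdot g_0$, we may assume that $g_0=1$ and $\psi_{m_0}\in\Sigma$. Consider
$$\Phi(m,\gamma)=\pi_H\gamma+h(\psi_m\cdot\exp\gamma)\in\Gamma(A).$$
Its derivative in $\gamma$ at $(m_0,0)$ is $\pi_H+ha_{\psi_{m_0}}$. By Lemma \ref{lem:ift}, $(m,\Phi)$ is a system of coordinates on $X\times G$ near $(m_0,1)$. The second summand of $\Phi$ lies in $C^{-1}$, so $\widetilde X$ is given in these coordinates by $\Phi\in H^{-1}$. Thus $\widetilde X$ is locally an open subset of $X\times H^{-1}$. It is Hausdorff and second countable, being a subspace of $X\times G$.
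\end{proof}

\begin{theorem}\label{thm:rep}
Let $\F$ be a field theory on a closed manifold with gauge group $G$. Suppose that the deformation complex is elliptic at every solution. Then $\cM=[\bR\F/\bR G]$ is a derived Artin stack. For each solution $\sigma$, the map $Y_\sigma\to\cM$ is a submersion of relative dimension $\dim H^{-1}$. The tangent complex of $\cM$ at $\sigma$ has the cohomology of the deformation complex.

If $G$ is trivial, then $\bR\F$ is a derived $C^\infty$-scheme, the $Y_\sigma$ form an open cover of it, and its underlying space is the set of solutions with the $C^\infty$-topology.
\end{theorem}

\begin{proof}
Consider the map
$$\alpha:G\times\F|_\Sigma\to\F,\qquad(g,\varphi)\mapsto\varphi\cdot g^{-1}.$$
A map $S\to\F$ from a dg-manifold gives a smooth family in $\Gamma(E)$ parametrized by $X=|S|$. The base change of $\alpha$ to $S$ is $S\times_X\widetilde X$. By Lemma \ref{lem:slice}, $\alpha$ is therefore a finite fibration, and this base change is locally the projection $S\times H^{-1}\to S$. Propositions \ref{prop:R} and \ref{prop:chart} now show that
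$$\bR\alpha:\bR G\times Y_\sigma\to\bR\F$$
is a submersion of relative dimension $\dim H^{-1}$.

This map is the base change of $Y_\sigma\to\cM$ along the effective epimorphism $\bR\F\to\cM$. So $Y_\sigma\to\cM$ is a submersion. Every point of every $S$ as above maps to some solution $\sigma$, and then lies in the image of the corresponding submersion $S\times_X\widetilde X\to S$. Hence the maps $Y_\sigma\to\cM$ are jointly surjective.

The fiber of $Y_\sigma\to\cM$ over $\sigma$ is the manifold $\{g\mid\sigma\cdot g\in\Sigma\}$. Its tangent space at $1$ is $\ker(hd)=H^{-1}$. This maps to $T_0Y_\sigma$ by $\pi_Hd=0$. Since $T_0Y_\sigma$ is $H^{\ge0}$ with zero differential, the cone has cohomology $H^\bullet$.

If $G$ is trivial, then $B^0=0$ and $\Sigma=U$. By Remark \ref{rem:open}, the $Y_\sigma\simeq\bR(\F|_U)$ form an open cover. The classical locus of $Y_\sigma$ maps continuously and bijectively to the set of solutions in $U$, with continuous inverse $\pi_H$.
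\end{proof}

\begin{remark}
Suppose that $Q$ and the action of $G$ depend smoothly on a point of a manifold $X$. The proofs apply unchanged if this point is added to the coordinates fixed by $\Psi$, since Lemma \ref{lem:ift} allows parameters. The total moduli stack over $X$ is then a derived Artin stack, with charts open in $X\times\mathbb H$.
\end{remark}

\section{Formally integrable systems}\label{sec:pde}

\subsection{The derived stack of solutions}
Let $\cR$ be a formally integrable system. Its solutions are the horizontal sections of $\varprojlim R_k\to M$. A derived family of solutions over $S$ should be a section over $S\times T[1]M$ which is horizontal for the sum of the differential of $S$ and the de Rham differential. We make this precise one jet level at a time.

For a graded manifold $S$, put
$$\mathcal A(S)=\bigoplus_{i=0}^n\cO(S,\Omega^i(M))^{-i}.$$
This is the algebra of functions of total degree $0$ on $S\times T[1]M$. Let $I^p$ be the ideal of elements of form degree at least $p$. Then $\mathcal A(S)$ is a nilpotent extension of $C^\infty(|S|\times M)$, and it is a $C^\infty$-ring by Taylor expansion.

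\begin{definition}
For $k\ge k_0+n$, an $S$-point of $\F_k$ is a family of $C^\infty$-ring homomorphisms under $C^\infty(M)$
$$\Phi_l:C^\infty(R_l)\to\mathcal A(S)/I^{k-l+1},\qquad0\le l\le k,$$
compatible with the projections $R_{l+1}\to R_l$. The group $\GG$ fixes $\Phi_k$, and for $l<k$ it acts by
\begin{equation}\label{eq:aksz}
\Phi_l(f)\mapsto\Phi_l(f)+\varepsilon\big(\Phi_{l+1}(d_hf)-d\,\Phi_l(f)\big).
\end{equation}
The \textbf{derived stack of solutions} of $\cR$ is $\Sol(\cR)=\varprojlim_k\bR\F_k$.
\end{definition}

In \eqref{eq:aksz}, $d$ is the de Rham differential of $M$, and $\Phi_{l+1}(d_hf)$ means $dx^a\,\Phi_{l+1}(D_af)$, where the $D_a$ are the total derivatives. This expression is defined modulo form degree $k-l+1$, because $\Phi_{l+1}$ is defined modulo form degree $k-l$. The term in parentheses is a derivation along $\Phi_l$ which vanishes on $C^\infty(M)$, so \eqref{eq:aksz} is again a homomorphism. It defines an action because $d^2=0$ and $d_h^2=0$.

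The homomorphism $\Phi_k$ is a family of sections of $R_k$, so $\F_k$ is a dg-space over $\Gamma(R_k)$. A solution of $\F_k$ is a section of $R_k$ annihilating the contact forms. Such a section is $j^k\sigma$ for a unique solution $\sigma$ of $\cR$.

\begin{remark}\label{rem:intrinsic}
Compatible maps $R'_{l+c}\to R_l$ over $M$ which commute with $d_h$ induce maps $\F'_{k+c}\to\F_k$, and hence a map $\Sol(\cR')\to\Sol(\cR)$. Therefore $\Sol(\cR)$ depends only on the pro-manifold $\varprojlim R_k$ over $M$ and its Cartan connection. In particular, it is unchanged by reduction to first order and by invertible differential substitutions.
\end{remark}

\begin{lemma}\label{lem:field}
The dg-space $\F_k$ is a field theory. Its local models have
$$E^i=\Lambda^iT^*\otimes(g_0\oplus\cdots\oplus g_{k-i}),\qquad0\le i\le n,$$
where $\Lambda^iT^*\otimes g_l$ has weight $-(i+l)$. At a solution, the linearization of $Q$ is the Spencer complex \eqref{eq:spencer} up to signs. Its weighted symbol at $\xi$ is, up to the same signs, $\delta-\sqrt{-1}\,\xi\wedge$.
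\end{lemma}

\begin{proof}
Fix a section of $R_k$. As the projections are submersions, we can identify neighborhoods of its images in the $R_l$ with neighborhoods of the zero sections of $g_0\oplus\cdots\oplus g_l$, compatibly with the projections. Let $y^\alpha$ be local linear fiber coordinates, and write $|\alpha|=l$ if $y^\alpha$ is a coordinate on $g_l$. A point of $\F_k$ is given by
$$\Phi(y^\alpha)=\sum_{i\le k-|\alpha|}\varphi^\alpha_i,$$
where $\varphi_i^\alpha$ is an $i$-form with coefficients of degree $-i$. This identifies the bundles $E^i$.

We have $D_ay^\alpha=\Gamma^\alpha_a(x,y)$, where $\Gamma^\alpha_a$ depends only on the $y^\beta$ with $|\beta|\le|\alpha|+1$. By \eqref{eq:aksz},
\begin{equation}\label{eq:coords}
Q_{i+1}^\alpha(\varphi)=\big[dx^a\,\Gamma_a^\alpha(x,\varphi_0+\varphi_1+\cdots)\big]_{i+1}-d\varphi_i^\alpha,
\end{equation}
where the bracket denotes the part of form degree $i+1$ in the Taylor expansion at $\varphi_0$. This has the form required in Definition \ref{def:local}. The operator $d$ lowers the weight by $1$ and has order $1$. In $Q_1$ and in the terms linear in $\varphi_i$, the remaining contributions have order $0$ and do not raise the weight. So these operators are admissible.

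At a solution, the linearization is $-D$. This is immediate for the full jet tower, where the $\Gamma_a^\alpha$ are jet coordinates, and it follows for $\cR$ by restriction. The terms of order $0$ which preserve the weight are those with $|\beta|=|\alpha|+1$, and these make up $\delta$. This gives the weighted symbol.
\end{proof}

The next result does not use ellipticity.

\begin{proposition}\label{prop:stable}
For $k\ge k_1$, the map $\bR\F_{k+1}\to\bR\F_k$ is an equivalence. Hence $\Sol(\cR)\simeq\bR\F_k$.
\end{proposition}

\begin{proof}
Work in compatible local models at a solution. The fields of $\F_{k+1}$ consist of the fields $\varphi$ of $\F_k$ and additional fields $\nu_i$ with values in
$$N^i=\Lambda^iT^*\otimes g_{k+1-i}.$$
By Theorem \ref{thm:delta}, $(N^\bullet,\delta)$ is an exact complex of vector bundles. Choose bundle maps $h$ with $\delta h+h\delta=1$ and $h^2=0$, and put $\mathbb B=\prod_{i\ge1}\Gamma(\delta N^{i-1})[-i]$.

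Let $Q^N$ be the component of $Q$ in $N^\bullet$. We inspect \eqref{eq:coords}. The value of $Q_1^N$ at a point of $M$ is a function of the value of $\nu_0$ and the $1$-jet of $\varphi_0$ there. For $i\ge1$,
$$Q^N_{i+1}=\delta(\varphi_0)\nu_i+(\text{terms involving only }\varphi),$$
where $\delta(\varphi_0)$ is a bundle map depending on the value of $\varphi_0$. At the solution, the derivative of $Q^N$ in $\nu$ is $\delta$, after absorbing signs. Consequently
$$(\varphi,\nu)\mapsto\big(\varphi,\ (1-h\delta)\nu+hQ^N(\varphi,\nu)\big)$$
is an open embedding of graded spaces near the solution. In degree $0$ this is the ordinary inverse function theorem on each fiber, with the $1$-jet of $\varphi_0$ as a parameter. In higher degrees it is the inversion of a bundle map close to the identity.

The components of this embedding are $\varphi$, $u=\delta h\nu$ and $Qu=\delta hQ^N$. So it is an equivariant open embedding of a neighborhood $\F_{k+1}'$ of the solution into $\F_k\times K(\mathbb B)$. The only solution of $K(\mathbb B)$ is $0$. Let $\F_k'$ be the open set of $\varphi$ such that $(\varphi,0)$ is in the image. By Proposition \ref{prop:R} and Remark \ref{rem:open}, we get $\bR\F'_{k+1}\simeq\bR\F_k'$.

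Each solution of $\F'_k$ has exactly one lift to a solution of $\F_{k+1}$, and this lift lies in $\F'_{k+1}$. By Remark \ref{rem:open} again, $\bR\F'_{k+1}$ is the full preimage of $\bR\F_k'$. As these open substacks cover $\bR\F_k$, the proposition follows.
\end{proof}

\subsection{Ellipticity}
Let $\cG$, $A$ and $G$ be as before. Suppose that, for some $r\ge0$, the groupoid $J^r\cG$ of $r$-jets of bisections acts on $E$. Then $G$ acts on sections by
$$(\psi\cdot g)(x)=(j^r_xg)^{-1}\,\psi(t(g(x))),$$
where $t$ is the target map. Prolonging, $J^{r+l}\cG$ acts on $J^lE$. We say that $G$ is a \emph{gauge group of $\cR$} if these actions preserve all the $R_l$. At a solution $\sigma$, the infinitesimal action is a differential operator $a_\sigma:\Gamma(A)\to\Gamma(V)$ of order at most $r$. Let $\mathsf s_\xi:A_x\to V_x$ be its symbol of order $r$ at $\xi\in T_x^*$.

\begin{definition}\label{def:ell}
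For $\xi\ne0$, the kernel of the symbol of $\cR$ along $\sigma$ is
$$N_\xi=\{v\in V_x\mid\xi^{k_0}\otimes v\in g_{k_0}\}.$$
The system $\cR$ is \textbf{elliptic modulo $G$} if, at every solution and for every real covector $\xi\neq0$, the map $\mathsf s_\xi$ is an isomorphism from $A_x$ onto $N_\xi$.
\end{definition}

For trivial $G$ this is the usual condition that the symbol be injective. Note that $v\in N_\xi$ if and only if $\xi^l\otimes v\in g_l$ for all $l$. This follows by differentiation for $l<k_0$, and by prolongation for $l>k_0$.

The group $G$ acts on the tower $(R_l)$ and on $T[1]M$, preserving $d_h$ and $d$. It therefore acts compatibly on all the $\F_k$, and so $\bR G$ acts on $\Sol(\cR)$. For any section $\psi$ of $R_k$, the projection of $(\psi\cdot g)(x)$ to $R_l$ depends on $g$ only through $j^{r+l}_xg$. If we give $A$ the weight $r$, it follows that $G$ is a gauge group of $\F_k$ in the sense of Definition \ref{def:gauge}. The deformation complex is, up to signs, the \emph{augmented Spencer complex}
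\begin{equation}\label{eq:aug}
\Gamma(A)\xrightarrow{j^ka_\sigma}\Gamma(V_k)\xrightarrow{D}\Omega^1(V_{k-1})\xrightarrow{D}\cdots\xrightarrow{D}\Omega^n(V_{k-n}).
\end{equation}

\begin{proposition}\label{prop:ell}
If $\cR$ is elliptic modulo $G$ and $k\ge k_1$, then \eqref{eq:aug} is elliptic for the weights above.
\end{proposition}

\begin{proof}
Fix $x\in M$ and a nonzero $\xi\in T^*_x$. Put $\zeta=\sqrt{-1}\,\xi$ and complexify all vector spaces. Let $\mathcal P=\Sym(T_xM)$ be the ring of polynomial functions on $T_x^*$, with coordinates $t_1,\ldots,t_n$. The space $\bigoplus_lg_l$ is stable under differentiation. So its graded dual
$$\mathfrak M=\bigoplus_lg_l^*$$
is a quotient module of $\mathcal P\otimes V_x^*$, and in particular is finitely generated.

Let $\mathcal K=\Lambda^\bullet T_xM\otimes\mathfrak M$ be the Koszul complex of the sequence $t_a-\zeta_a$ on $\mathfrak M$. Its homology is $\mathrm{Tor}^{\mathcal P}_\bullet(\mathfrak M,\C_\zeta)$, where $\C_\zeta$ is the residue field at $\zeta$. Filter it by the subcomplexes
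$$\mathcal K_{\le m}=\bigoplus_{i+l\le m}\Lambda^iT_xM\otimes g_l^*.$$
By Lemma \ref{lem:field}, the transpose of the weighted symbol complex of \eqref{eq:spencer} is $\mathcal K_{\le k}$. The quotient $\mathcal K_{\le m}/\mathcal K_{\le m-1}$ is the transpose of \eqref{eq:delta} in degree $m$, and so it is acyclic for $m>k$. Hence $\mathcal K_{\le k}\to\mathcal K$ is a quasi-isomorphism.

In degree $0$, the kernel of the symbol consists of the sequences $(\zeta^l\otimes v/l!)_{l\le k}$ with $v\in N_\xi$. The symbol of $j^ka_\sigma$ takes values in this kernel, and its $g_0$-component is $\mathsf s_\zeta$. By hypothesis, the symbol complex of \eqref{eq:aug} is therefore exact in degrees $-1$ and $0$. It remains to show that $\mathrm{Tor}_i^{\mathcal P}(\mathfrak M,\C_\zeta)=0$ for $i>0$.

Since $G$ preserves $R_l$, the jet $j^l(a_\sigma\gamma)$ lies in $V_l$ for every section $\gamma$ of $A$. Take $\gamma$ with vanishing $(l+r-1)$-jet at $x$. We find that the constant coefficient operator with symbol $\mathsf s$ maps $\Sym^{l+r}T_x^*\otimes A_x$ into $g_l$. It commutes with differentiation, so its transpose is a homomorphism of $\mathcal P$-modules
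$$\beta:\mathfrak M\to\mathcal P\otimes A_x^*.$$
The fiber of $\beta$ at $\zeta$ is the transpose of $\mathsf s_\zeta:A_x\to N_\xi$, which is an isomorphism. Localize at $\zeta$. Then $\beta$ is surjective by Nakayama's lemma, and it splits because its target is free. Its kernel is finitely generated with zero fiber, so it vanishes. Thus $\mathfrak M$ is free at $\zeta$, and the higher Tor groups are zero.
\end{proof}

\subsection{Representability}

\begin{theorem}\label{thm:main}
Let $\cR$ be a formally integrable system on a closed $n$-manifold, elliptic modulo a gauge group $G$. Then $\cM=[\Sol(\cR)/\bR G]$ is a derived Artin stack. Let $\sigma$ be a solution, and let $H^\bullet$ be the cohomology of its augmented Spencer complex \eqref{eq:aug}, for any $k\ge k_1$. Then:
\begin{enumerate}
\item $H^\bullet$ is finite dimensional, and it is the cohomology of the tangent complex of $\cM$ at $\sigma$.
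\item There is a dg-manifold $Y_\sigma$, whose underlying graded manifold is a neighborhood of $0$ in $H^0\oplus H^1[-1]\oplus\cdots\oplus H^n[-n]$, and a submersion $Y_\sigma\to\cM$ of relative dimension $\dim H^{-1}$ sending $0$ to $\sigma$. The vector field of $Y_\sigma$ has no constant or linear term at $0$.
\item If $G$ is trivial, then $\Sol(\cR)$ is a derived $C^\infty$-scheme, covered by the open subschemes $Y_\sigma$. Its underlying space is the set of solutions with the $C^\infty$-topology.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:stable}, the equivariant map $\Sol(\cR)\to\bR\F_k$ is an equivalence. By Lemma \ref{lem:field} and Proposition \ref{prop:ell}, $\F_k$ is a field theory with gauge group $G$ whose deformation complexes are elliptic. Apply Proposition \ref{prop:chart} and Theorem \ref{thm:rep}.
\end{proof}

\section{Examples}\label{sec:ex}

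In each example, formal integrability is classical and only the symbol needs checking. In the first three, the linearized system has constant coefficients in suitable local coordinates. Its Spencer complex is then a fine resolution of its sheaf of solutions, by the Ehrenpreis--Malgrange theorem \cite{Spe}. This identifies the tangent complexes.

\begin{example}[Holomorphic maps]
Let $M$ be a compact complex manifold and $X$ a complex manifold. Let $R_k$ consist of the $k$-jets of holomorphic maps $M\to X$. The symbol $v\mapsto\xi^{0,1}\otimes v$ is injective. So the holomorphic maps form a derived $C^\infty$-scheme, whose tangent complex at $u$ is $R\Gamma(M,u^*T^{1,0}X)$.
\end{example}

\begin{example}[Holomorphic bundles]
Fix a smooth complex vector bundle $W$ on a compact complex manifold. Let $\cR$ be the equation $\bar\partial_W^2=0$ on the affine bundle of Cauchy--Riemann operators, and let $G$ be the group of automorphisms of $W$. Here $r=1$, and
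$$N_\xi=\{v\mid\xi^{0,1}\wedge v=0\}=\xi^{0,1}\otimes\operatorname{End}W_x$$
is the isomorphic image of $\mathsf s_\xi$. The moduli stack of holomorphic structures on $W$ is a derived Artin stack, with tangent complex $R\Gamma(M,\operatorname{End}W)[1]$.
\end{example}

\begin{example}[Complex structures]
Let $E$ be the bundle of almost complex structures on $M$, let $\cR$ be the vanishing of the Nijenhuis tensor, and let $G=\mathrm{Diff}(M)$. Again $r=1$, and $N_\xi=\xi^{0,1}\otimes T^{1,0}_x$ is the isomorphic image of $\mathsf s_\xi$. So the complex structures on any closed manifold, modulo diffeomorphisms, form a derived Artin stack with tangent complex $R\Gamma(M,T^{1,0})[1]$. At a complex torus of dimension $m$, the tangent complex has nonzero cohomology in degree $m-1$. The stack is therefore not quasi-smooth there when $m\ge3$.
\end{example}

\begin{example}[Einstein metrics]
Let $n\ge3$ and $\lambda\in\R$. The equation $\mathrm{Ric}(\mathrm g)=\lambda\mathrm g$ for a Riemannian metric is formally integrable \cite{Gas}. The kernel of its symbol consists of the symmetric products $\xi\cdot\eta$ with $\eta\in T_x^*$. This is the isomorphic image of the symbol of $X\mapsto\mathcal L_X\mathrm g$. Hence the Einstein metrics with constant $\lambda$ on a closed manifold, modulo diffeomorphisms, form a derived Artin stack.
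\end{example}

\end{document}
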